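\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Affine, tame and wild automorphisms]
{Affine, tame and wild automorphisms\\ of quantized algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For graded algebras, we replace the discriminant criterion for affine
automorphisms by a necessary and sufficient condition. We identify the
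automorphism group of every skew polynomial ring, and we construct wild
automorphisms at roots of unity in any number $n\geq 3$ of variables.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field. Jung \cite{Ju} and van der Kulk \cite{vdK} showed
that all automorphisms of $k[x_1,x_2]$ are \emph{tame}, meaning products
of affine and elementary ones. In three variables, Nagata's automorphism
\cite{Na} is not tame, or \emph{wild}. This is due to Shestakov and
Umirbaev \cite{SU} in characteristic zero and to Kuroda \cite{Ku} in
characteristic at least $7$. Nagata's automorphism becomes tame after one
more variable is adjoined \cite{Sm}, and whether wild automorphisms exist
in four or more variables is an open problem.

Quantized algebras tend to have fewer automorphisms, as Alev and Chamarie
found \cite{AlC}. Ceken, Palmieri, Wang and Zhang \cite{CPWZ1,CPWZ2}
explained this in many cases by the discriminant. Their criterion
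\cite[Theorem 1]{CPWZ2} concerns a filtered domain $A$ that is finite
over its center, in characteristic zero. It says that a dominating
discriminant forces conditions (a), (b) and (c) below. They asked for
which graded algebras such conditions are equivalent
\cite[after Theorem 3.1]{CPWZ2}. Our first result answers this, with no
hypothesis on the center or the discriminant.

An automorphism of a connected graded algebra $A$ is \emph{affine} if it
preserves $k\oplus A_1$. An automorphism of $A[t]$ is \emph{triangular}
if it maps $A$ onto $A$ and sends $t$ to $ct+r$, with $c\in k^\times$ and
$r$ central in $A$.

\begin{maintheorem}\label{thmA}
Suppose $\ch k=0$. Let $A$ be a connected graded algebra generated by the
finite-dimensional space $A_1$.
\begin{enumerate}
\item All automorphisms of $A$ are affine if and only if $A$ has no
nonzero homogeneous locally nilpotent derivation of positive degree.
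\item If $A$ is a domain and $k$ is algebraically closed, the following
are equivalent.
\begin{enumerate}
\item All automorphisms of $A$ are affine, and the identity component of
$\Aut(A)$ is a torus.
\item All automorphisms of $A[t]$ are triangular.
\item $A$ has no nonzero locally nilpotent derivation.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

The proof is short. It adapts an argument used for commutative algebras
in \cite{FZ,AG2}, and the equivalence of (b) and (c) is essentially known
\cite{CM,BZ}.

Most of the paper is about what happens when these conditions fail. Let
$A=k_{p_{ij}}[x_1,\dots,x_n]$ be the skew polynomial ring with relations
$x_jx_i=p_{ij}x_ix_j$, where $p_{ii}=p_{ij}p_{ji}=1$. Let $\chi_i$ be the
conjugation automorphism $x_j\mapsto p_{ij}x_j$, and let $\Gamma$ be the
abelian group generated by $\chi_1,\dots,\chi_n$, written additively.
Setting $\deg x_i=\chi_i$ gives a $\Gamma$-grading both on $A$ and on the
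commutative ring $P=k[x_1,\dots,x_n]$. We write $\Aut_\Gamma$ for the
group of automorphisms preserving each homogeneous component. An
automorphism is \emph{elementary} if it fixes all generators but one, say
$x_s$, and adds to $x_s$ a polynomial in the others.

\begin{maintheorem}\label{thmB}
For every skew polynomial ring $A$,
\[
\Aut(A)\cong \Aut_\Gamma(P)\rtimes S,
\]
where $S$ is the group of permutations $\pi$ such that
$p_{\pi(i)\pi(j)}=p_{ij}$ for all $i,j$, and $\pi(i)<\pi(j)$ whenever
$i<j$ and $\chi_i=\chi_j$. The tame automorphisms of $A$ correspond to
$\mathcal T\rtimes S$, where $\mathcal T$ is generated by the diagonal
automorphisms and the $\Gamma$-graded elementary automorphisms of $P$.
\end{maintheorem}

The linear automorphisms of $A$ were determined by Jin \cite{Ji}; see also
\cite{JS}. That $A$ is a twist of $P$ is well known \cite{KKZ}, and the
link between normal elements and conjugations also underlies the study of
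ozone groups \cite{CGWZ}.

Let $T_s$ be the set of monomials of degree $\chi_s$ that do not involve
$x_s$. Suppose that no $x_i$ is central. By \cite[Theorem 4]{CPWZ2}, all
automorphisms of $A$ are tame if at most one $T_s$ is infinite. When $A$
is PI, that is, when all $p_{ij}$ are roots of unity, each $T_s$ is empty
or infinite. Beyond this range, $\Aut(A)$ was known to contain free
subgroups in some cases \cite[Corollary 2.8]{CPWZ3}, but we know of no
earlier result deciding tameness for $k_q[x_1,x_2,x_3]$ at a root of
unity. (A related example for quantum matrices is in \cite{GL}.) Our main
theorem proves the converse of \cite[Theorem 4]{CPWZ2} for several large
families.

\begin{maintheorem}\label{thmC}
Let $A$ be a PI skew polynomial ring in which no $x_i$ is central. Assume
one of the following.
\begin{enumerate}
\item $\ch k\neq2$, and the $p_{ij}$ with $i<j$ all have the same prime
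order.
\item $p_{ij}=q$ for all $i<j$.
\item $n\leq 3$, or at most two of the sets $T_s$ are nonempty.
\item $\ch k\neq 2$, and $\chi_i,\chi_j\in\Z\chi_s$ for three distinct
indices $i,j,s$.
\end{enumerate}
Then all automorphisms of $A$ are tame if and only if at most one $T_s$
is nonempty. In cases {\rm(1)} and {\rm(2)}, either all automorphisms are
affine or there is a wild automorphism.
\end{maintheorem}

The two alternatives are easy to tell apart.
\begin{itemize}
\item In case (1), write $p_{ij}=q^{\phi_{ij}}$ with $q$ of prime order
$\ell$. There is a wild automorphism exactly when
$\det(\phi_{ij})\equiv0\pmod\ell$. This holds whenever $n$ is odd.
\item In case (2), there is a wild automorphism exactly when $n$ is odd.
This holds for every root of unity $q\ne1$ and in every characteristic.
\end{itemize}

Cases (1) and (4) need a way to detect wildness in arbitrarily many
variables. We obtain one from $K_2$, and it also has a commutative
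consequence.

\begin{maintheorem}\label{thmD}
Let $n\geq3$ and $\ell\geq2$, with $2\ell\neq0$ in $k$.
\begin{enumerate}
\item Grade $P$ by $\Z/(\ell)$ so that each variable has nonzero degree
and some variable has degree $1$. Then some graded automorphism is not a
product of graded linear and graded elementary automorphisms.
\item Let $\ell=2$, so that all variables are odd. For every $n\geq 3$,
Nagata's automorphism, extended by the identity on $n-3$ variables, is
such an automorphism.
\end{enumerate}
\end{maintheorem}

Graded-wild automorphisms were previously found for certain $\Z$-gradings
in three and four variables \cite{AG1,Tr}.

We do not classify all skew polynomial rings with only tame
automorphisms. Such a classification would settle the tameness problem
for all commutative polynomial rings (Example \ref{ex:tgp}). Some PI
cases also remain open (Question \ref{q:open}).

Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec1} and
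\ref{sec2}. Section \ref{sec3} finds wild automorphisms by degree
estimates. Section \ref{sec4} constructs the $K_2$ obstruction and proves
Theorem \ref{thmD}. Section \ref{sec5} contains the proof of Theorem
\ref{thmC}.

\section{Derivations and affine automorphisms}\label{sec1}

In this section $\ch k=0$. The following lemma is standard; compare
\cite{FZ}.

\begin{lemma}\label{lem:top}
Let $\delta$ be a nonzero derivation of a finitely generated $\Z$-graded
algebra, and let $\delta_d$ be its nonzero homogeneous component of
highest degree $d$. If $\delta$ is locally nilpotent, or if $\delta$ is
locally finite and $d>0$, then $\delta_d$ is locally nilpotent.
\end{lemma}

\begin{proof}
For homogeneous $a$, the element $\delta_d^j(a)$ is the component of
$\delta^j(a)$ in degree $\deg a+jd$. Under either hypothesis this
component vanishes for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
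(1) The exponential of a nonzero homogeneous locally nilpotent derivation
of positive degree is not affine. Conversely, suppose there is no such
derivation. Let $V=k\oplus A_1$, let $g\in\Aut(A)$, and let $\epsilon$ be
the derivation acting on $A_i$ as multiplication by $i$. The derivation
$g^{-1}\epsilon g$ is locally finite, so by Lemma \ref{lem:top} it has no
component of positive degree. Hence it preserves $V$, and $\epsilon$
preserves $g(V)$. Thus $g(V)$ is a graded subspace which contains $k$ and
generates $A$. It therefore contains $V$, and $g(V)=V$ by dimension.

(2) (c) $\Rightarrow$ (a) By part (1), $\Aut(A)$ is a closed subgroup of
$\mathrm{GL}(V)$. The logarithm of a unipotent element is a locally
nilpotent derivation, so the only unipotent element is $1$. Hence the
identity component is a torus.

(a) $\Rightarrow$ (c) If $\partial$ is locally nilpotent, then the
automorphisms $\exp(c\partial)$, $c\in k$, form a connected unipotent
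subgroup. This subgroup is trivial, so $\partial=0$.

(b) $\Rightarrow$ (c) If $\partial\neq0$ is locally nilpotent, then
$\exp(t\partial)$ is not triangular.

(c) $\Rightarrow$ (b) Grade $A[t]$ by powers of $t$. Let $\partial\neq0$
be a locally nilpotent derivation of $A[t]$, with top component
$\partial_d$, and suppose $d\geq0$. Write $\partial_d(t)=zt^{d+1}$ and
$\partial_d(a)=\delta(a)t^d$ for $a\in A$, where $z,\delta(a)\in A$. The
function $\nu(f)=\max\{j\mid\partial_d^jf\neq0\}$ is additive on products
of nonzero elements. If $z\neq0$, then $\nu(t)-1=\nu(z)+(d+1)\nu(t)$,
which is impossible. So $z=0$, and $\delta$ is a nonzero locally
nilpotent derivation of $A$, contrary to (c). Hence $d=-1$ and
$\partial(A)=0$.

For $h\in\Aut(A[t])$, take $\partial=h^{-1}\frac{d}{dt}h$. This gives
$h(A)\subset A$, and by symmetry $h(A)=A$. Finally, $h(t)$ is central and
generates $A[t]$ over $A$, so it has the required form.
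\end{proof}

\section{Skew polynomial rings and graded polynomial rings}\label{sec2}

Let $A$, $P$ and $\Gamma$ be as in the introduction, over any field. From
now on, ``degree'' and ``graded'' refer to $\Gamma$, and the usual degree
is called the total degree. If $f\in A_\gamma$, then $af=f\gamma(a)$ for
all $a\in A$. The converse also holds.

\begin{lemma}\label{lem:normal}
Let $0\neq f\in A$ and $\sigma\in\Aut(A)$ satisfy $af=f\sigma(a)$ for all
$a\in A$. Then $\sigma\in\Gamma$ and $f\in A_\sigma$.
\end{lemma}

\begin{proof}
The largest and the smallest exponent of a given variable in a nonzero
element are both additive on products. So $x_jf=f\sigma(x_j)$ forces
$\sigma(x_j)\in kx_j$. Comparing coefficients in the same equation gives
$\sigma(x_j)=\gamma(x_j)$ whenever $\gamma$ is the degree of a monomial
occurring in $f$.
\end{proof}

\begin{lemma}\label{lem:twist}
There is an isomorphism $\Aut_\Gamma(P)\cong\Aut_\Gamma(A)$ matching
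diagonal automorphisms with diagonal ones, and elementary automorphisms
with elementary ones.
\end{lemma}

\begin{proof}
Invert all the variables. Let $\Lambda$ be the kernel of
$\Z^n\to\Gamma$. The skew monomials $x^l$ with $l\in\Lambda$ are central.
Since $\Lambda$ is free abelian, we may choose $z_l\in k^\times x^l$ with
$z_lz_{l'}=z_{l+l'}$. Choose a representative $s(\gamma)\in\Z^n$ of each
$\gamma\in\Gamma$, with $s(0)=0$. Sending the commutative monomial
$x^{l+s(\gamma)}$ to $z_lx^{s(\gamma)}$ defines a linear bijection
$\iota:P\to A$ which only rescales monomials. For $f\in P_\gamma$ and
$f'\in P_{\gamma'}$ we have
\[
\iota(f)\iota(f')=\kappa(\gamma,\gamma')\,\iota(ff'),
\]
where $\kappa(\gamma,\gamma')\in k^\times$ depends only on the degrees.
So a degree-preserving linear map $g$ of $P$ is multiplicative if and
only if $\iota g\iota^{-1}$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
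Let $g\in\Aut(A)$. Lemma \ref{lem:normal}, applied to $g(x_i)$, shows
that $g\chi_ig^{-1}\in\Gamma$. Hence $\Gamma$ is normal in $\Aut(A)$, and
$g(A_\gamma)=A_{\alpha(\gamma)}$, where $\alpha$ is conjugation by $g$.
In particular $\Aut_\Gamma(A)$ is normal in $\Aut(A)$.

The element $g(x_i)$ can have a constant term only if $\chi_i=0$, in
which case $x_i$ is central. After composing with a translation of the
central variables, $g$ preserves $\mathfrak m=(x_1,\dots,x_n)$ and acts
bijectively on $\mathfrak m/\mathfrak m^2$. So there are as many
variables of degree $\alpha(\gamma)$ as of degree $\gamma$. Let $\pi$ be
the permutation with $\chi_{\pi(i)}=\alpha(\chi_i)$ that is increasing on
each set of indices of equal degree. Elements of $A_{\chi_a}$ and
$A_{\chi_b}$ satisfy the same commutation relation as $x_a$ and $x_b$.
Applying $g$ to the relations of $A$ therefore gives
$p_{\pi(i)\pi(j)}=p_{ij}$. Thus $\pi\in S$ acts on $A$ by
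$x_i\mapsto x_{\pi(i)}$, and $\pi^{-1}g$ is graded. Since $S$ meets
$\Aut_\Gamma(A)$ trivially, Lemma \ref{lem:twist} gives the first
assertion.

An elementary automorphism of $A$ is graded, because the image of $x_s$
is homogeneous and contains the monomial $x_s$. An affine automorphism is
an element of $S$ times a graded affine automorphism. By row reduction,
the latter is a product of diagonal and elementary automorphisms. As $S$
normalizes $\mathcal T$, the second assertion follows.
\end{proof}

For any grading of $P$ by an abelian group with homogeneous variables, we
define $\mathcal T$ as in Theorem \ref{thmB}. We call a graded
automorphism \emph{tame} if it lies in $\mathcal T$, and \emph{wild}
otherwise. By Theorem \ref{thmB}, $A$ has a wild automorphism if and only
if $P$ has a wild graded automorphism. Each element of $\mathcal T$ has
the form $d\tau_1\cdots\tau_r$, with $d$ diagonal and the $\tau_j$ graded
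elementary.

\section{Wild automorphisms and degree estimates}\label{sec3}

In this section and the next, $P=k[x_1,\dots,x_n]$ is graded by an
arbitrary finite abelian group $\Gamma$, with $\deg x_i=\chi_i\neq0$ for
all $i$.

\begin{lemma}\label{lem:restrict}
Let $\Gamma'$ be a subgroup of $\Gamma$, and let
$P'=k[x_i\mid\chi_i\in\Gamma']$. If $P'$ has a wild graded automorphism,
then so does $P$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak b$ generated by the remaining variables is also
generated by the $P_\gamma$ with $\gamma\notin\Gamma'$. So graded
automorphisms of $P$ act on $P/\mathfrak b=P'$, and tame ones act by tame
ones. Now extend a wild automorphism of $P'$ by fixing the remaining
variables.
\end{proof}

Let $I=\{s\mid T_s\neq\emptyset\}$. Let $E_s$ be the group of
automorphisms $x_s\mapsto x_s+F$ that fix the other variables, where $F$
lies in the span of $T_s$. Consider the condition
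\begin{enumerate}
\item[(D)] $|I|\geq3$, and for all distinct $s,j\in I$ every monomial in
$T_s$ is divisible by $x_j$.
\end{enumerate}

\begin{lemma}\label{lem:free}
Assume {\rm(D)}. Let $g=\tau_1\cdots\tau_r$ with $1\neq\tau_j\in E_{s_j}$
and $s_j\neq s_{j+1}$. Then each $g(x_{s_j})$ has total degree greater
than $1$. Consequently, the groups $E_s$ generate their free product.
\end{lemma}

\begin{proof}
Let $g_j=\tau_1\cdots\tau_j$, and let $d_j(i)$ be the total degree of
$g_j(x_i)$. We show by induction that
$d_j(s_j)>\max_{i\in I}d_{j-1}(i)$. Put $s=s_j$ and $\tau_j(x_s)=x_s+F$,
so that $g_j(x_s)=g_{j-1}(x_s)+g_{j-1}(F)$. By (D), the total degree of
$g_{j-1}(F)$ is at least $\sum_{i\in I\setminus\{s\}}d_{j-1}(i)$. This
sum has at least two terms. One of them is the maximum of $d_{j-1}$ on
$I$, trivially if $j=1$ and by induction otherwise. This proves the
inequality. Since $d_j(i)=d_{j-1}(i)$ for $i\neq s$, the lemma follows.
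\end{proof}

We use the following fact, which goes back to Nagata; see
\cite[Section 5.1]{vdE}. Let $R$ be a commutative domain, and let $g$ be a
product of affine and elementary $R$-automorphisms of $R[x_1,x_2]$. If
$g(x_1)$ has larger total degree than $g(x_2)$, then the leading form of
$g(x_1)$ is an $R$-multiple of a power of the leading form of $g(x_2)$.

\begin{proposition}\label{prop:nagata}
Let $n\geq3$. If $|I|=2$, or if {\rm(D)} holds, then $P$ has a wild
graded automorphism.
\end{proposition}

\begin{proof}
Say $1,2\in I$, and put $R=k[x_3,\dots,x_n]$. Since $\Gamma$ is finite,
there are monomials $Mx_2^a\in T_1$ and $M'x_1^b\in T_2$ with $M,M'\in R$
and $a,b\geq2$. Let $z$ be a power of $x_3$ that has degree $0$ and does
not divide $M$. Put $f=x_1+z^{-1}Mx_2^a$, and define a graded
$R[z^{-1}]$-automorphism of $R[z^{-1}][f,x_2]$ by
\[
g(f)=f,\qquad g(x_2)=x_2+zM'(zf)^b.
\]
Then $g(x_2)\in x_2+zP$, and so
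\[
g(x_1)=x_1-z^{-1}M\bigl(g(x_2)^a-x_2^a\bigr)\in P.
\]
The same holds for $g^{-1}$, which is obtained by replacing $M'$ by
$-M'$. Thus $g\in\Aut_\Gamma(P)$.

Suppose $g=d\tau_1\cdots\tau_r$ is tame, with the word reduced. Every
$\tau_j$ lies in $E_1$ or $E_2$. This is clear if $|I|=2$, and under (D)
it follows from Lemma \ref{lem:free}, since $g$ fixes $x_3,\dots,x_n$.
Hence $d$ also fixes $R$, and the fact recalled above applies to $g$. But
with respect to $x_1,x_2$, the leading form of $g(x_1)$ is $-M/z$ times
the $a$th power of that of $g(x_2)$, and $M/z\notin R$. This is a
contradiction.
\end{proof}

\section{A $K_2$ obstruction to tameness}\label{sec4}

The Jacobian matrix of a tame graded automorphism is a product of a
diagonal matrix and \emph{homogeneous} elementary matrices. We construct
a function that can rule out such a factorization. Jacobian matrices have
been used to detect wildness before, through Cohn's non-elementary
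$2\times2$ matrix \cite{DY,AG1}. Our obstruction works in any size, and
is related to the nonvanishing of $SK_1$ for cones \cite{Sr}.

\subsection{A function on $\SL_n(L[t])$}

Let $L$ be a field with a derivation $D$, extended to $L[t]$ by $Dt=0$.
Write $\dot B=\partial B/\partial t$, and let $e_{ij}(f)$ denote an
elementary matrix. For $B,C\in\SL_n(L[t])$, put
\[
c(B,C)=\tr\bigl(B^{-1}\dot B\,(DC)\,C^{-1}\bigr)
-\tr\bigl(B^{-1}(DB)\,\dot C\,C^{-1}\bigr).
\]
The next lemma is an algebraic form of the Polyakov--Wiegmann identity
\cite{PW}.

\begin{lemma}\label{lem:beta}
There is a function $\beta:\SL_n(L[t])\to L[t]$ that vanishes on
elementary matrices and satisfies
\[
\beta(BC)=\beta(B)+\beta(C)+c(B,C).
\]
It also vanishes on $\SL_n(L)$ and on unitriangular matrices.
\end{lemma}

\begin{proof}
We work with the stable group $\SL(L[t])$, which is generated by
elementary matrices. By the product rule, $c$ is a $2$-cocycle. So
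\[
(\alpha,B)(\alpha',C)=(\alpha+\alpha'+c(B,C),\,BC)
\]
makes $L[t]\times\SL(L[t])$ into a group $G$. If $B$ and $C$ are upper
unitriangular for a common ordering of the indices, then $c(B,C)=0$. The
matrices in any one Steinberg relation have this property. Hence the
elements $(0,e_{ij}(f))$ define a homomorphism $\St(L[t])\to G$ from the
Steinberg group.

The kernel of $\St(L[t])\to\SL(L[t])$ is $K_2(L[t])$
\cite[Section 5]{Mi}, and the map $K_2(L)\to K_2(L[t])$ is an isomorphism
\cite[Section 6]{Qu}. Since $c$ vanishes on pairs from $\SL(L)$, our
homomorphism kills this kernel. It thus induces a section
$B\mapsto(\beta(B),B)$. The last assertion follows from the vanishing
properties of $c$ just used.
\end{proof}

Fix a diagonal matrix $W$ with integer entries $W_1,\dots,W_n$. Define
\[
\lambda(B)=\bigl[\beta(B)+\tr(WB^{-1}\dot B)+\tr(W\dot BB^{-1})\bigr]_{t=0},
\qquad B^\flat=DB-WB+BW.
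\]
Note that $\lambda$ vanishes on elementary matrices and on $\SL_n(L)$.

\begin{lemma}\label{lem:defect}
For $B,C\in\SL_n(L[t])$,
\[
\lambda(BC)-\lambda(B)-\lambda(C)=
\bigl[\tr(B^{-1}\dot BC^\flat C^{-1})
-\tr(B^{-1}B^\flat\dot CC^{-1})\bigr]_{t=0}.
\]
\end{lemma}

\begin{proof}
Put $l(B)=\tr(WB^{-1}\dot B)$ and $r(B)=\tr(W\dot BB^{-1})$. Then
\begin{align*}
\tr\bigl(B^{-1}\dot B(W-CWC^{-1})\bigr)&=l(B)+l(C)-l(BC),\\
\tr\bigl((W-B^{-1}WB)\dot CC^{-1}\bigr)&=r(B)+r(C)-r(BC).
\end{align*}
Now substitute $(DC)C^{-1}=W-CWC^{-1}+C^\flat C^{-1}$ and
$B^{-1}DB=B^{-1}WB-W+B^{-1}B^\flat$ in the definition of $c$.
\end{proof}

\subsection{A criterion for wildness}

Let $K$ and $Y$ be disjoint subsets of $\{3,\dots,n\}$ such that the
$\chi_j$ with $j\in K\cup Y$ generate $\Gamma$. A bar denotes the image
in $\overline\Gamma=\Gamma/\langle\chi_j\mid j\in K\rangle$. Write $k[Y]$
for $k[x_j\mid j\in Y]$, and let $y$ be one of its variables.

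\begin{proposition}\label{prop:key}
Suppose $2|\Gamma|\neq0$ in $k$. Let $m\in k[Y]$ be a monomial involving
every variable of $k[Y]$, with $\overline{\deg}(x_1m)=0$. Assume that
there are integers $W_1,\dots,W_n$ such that the following hold.
\begin{enumerate}
\item[(a)] $\bar\chi_i=0$ only for $i\in K$. If $K\neq\emptyset$, then
$\bar\chi_i=\bar\chi_1$ only for $i=1$.
\item[(b)] If a monomial $m'$ divides $m$ and
$\bar\chi_i=\bar\chi_j+\overline{\deg}\,m'$, then either
$W_i=W_j+\deg_ym'$, or else $i\in K$, $j=1$ and $m'=m$.
\end{enumerate}
Then $P$ has a wild graded automorphism.
\end{proposition}

\begin{proof}
Let $L$ be the fraction field of $k[Y]$, and let
$D=y\,\partial/\partial y$. Let $\mathfrak a\subset k[Y]$ be the ideal
spanned by the monomials not dividing $m$. Give $t$ the degree
$\bar\chi_1$. Define a $\overline\Gamma$-graded homomorphism
$\psi:P\to k[Y][t]$ by
\[
x_1\mapsto t,\qquad x_j\mapsto1\ \ (j\in K),\qquad
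x_j\mapsto x_j\ \ (j\in Y),
\]
with all other variables sent to $0$.

\emph{Step 1: additivity modulo $\mathfrak a$.} Let $\mathcal G$ be the
set of $B\in\SL_n(k[Y][t])$ such that
\begin{enumerate}
\item[(i)] $B_{ij}$ is homogeneous of degree $\bar\chi_i-\bar\chi_j$ for
all $i,j$, and
\item[(ii)] for $j\in K$, the monomial $t$ does not occur in $B_{1j}$.
\end{enumerate}
Let a subscript $0$ denote the constant term. By (i), $B_0$ and
$B_0^{-1}$ only connect indices with equal $\bar\chi$. If
$K\neq\emptyset$, then (a) shows that $\{1\}$ and $K$ index diagonal
blocks of these matrices. Condition (ii) says that the $(\{1\},K)$ block
of $(\dot B)_0$ is zero. It follows that $\mathcal G$ is closed under
multiplication.

Let $B,C\in\mathcal G$. By (i) and (b), the matrix $B^\flat|_{t=0}$ is
congruent modulo $\mathfrak a$ to $m$ times a constant matrix supported
in the $(K,\{1\})$ block. The same holds for $C$. In particular both are
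zero modulo $\mathfrak a$ if $K=\emptyset$. Since $x_jm\in\mathfrak a$
for $j\in Y$, we may replace the other factors in the two traces of Lemma
\ref{lem:defect} by their constant terms. Each trace then only involves
the $(\{1\},K)$ block of $(\dot B)_0$ or of $(\dot C)_0$, which is zero.
Therefore
\begin{equation}\label{eq:add}
\lambda(BC)-\lambda(B)-\lambda(C)\in\mathfrak a.
\end{equation}

\emph{Step 2: tame automorphisms.} Let
$J(g)=(\partial g(x_i)/\partial x_j)$. We claim that if $g$ is tame and
$\det\psi(J(g))=1$, then $\lambda(\psi(J(g)))\in\mathfrak a$.

The chain rule reads $J(gh)=g(J(h))J(g)$. So $\psi(J(g))$ is the product
of a diagonal matrix in $\SL_n(k)$ and matrices
\[
e_{sj}\bigl(\psi g'(\partial F/\partial x_j)\bigr),
\]
where $g'\in\Aut_\Gamma(P)$ and $F$ lies in the span of $T_s$. These
matrices satisfy (i). To check (ii), let $s=1$ and $j\in K$. Each
monomial of $\partial F/\partial x_j$ has degree $\bar\chi_1\neq0$ in
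$\overline\Gamma$ and omits $x_1$. It is therefore divisible by some
$x_i$ with $i\notin K\cup\{1\}$. By (a), the degree of $\psi g'(x_i)$ is
neither $0$ nor $\bar\chi_1$. So neither $1$ nor $t$ occurs in
$\psi g'(x_i)$, or in any multiple of it. This proves (ii). All the
factors thus lie in $\mathcal G$ and have $\lambda=0$, and the claim
follows from \eqref{eq:add}.

\emph{Step 3: the automorphism.} Multiply $m$ by a monomial involving
exactly the variables indexed by $K$ to obtain $m_1$ with
$\deg(x_1m_1)=0$. Choose a monomial $m_2$ in the variables indexed by
$K\cup Y$, divisible by $m_1$, with $\deg(x_2m_2)=0$. Let
$a=\deg_y(m_2/m_1)$. Replacing $m_2$ by $m_2y^{|\Gamma|}$ if necessary,
we may assume that
\begin{equation}\label{eq:a}
W_1-W_2-a\neq0\quad\text{in }k.
\end{equation}
Put $u=x_1m_1$ and $v=x_2m_2$. Choose $N\geq3$ such that $m_2$ divides
$m_1^N$, and choose a polynomial $h$ with $h(u+u^2)\equiv u^2\pmod{u^N}$.
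Define
\[
\theta(u)=u+v+u^2,\qquad\theta(v)=v+u^2-h(u+v+u^2).
\]
This is a product of three elementary automorphisms of $k[u,v]$. It maps
each of the ideals $(u,v)$ and $(u^N,v)$ into itself, and hence onto
itself, as they have finite codimension. These ideals lie in $m_1P$ and
$m_2P$, respectively. Therefore
\[
g(x_1)=\theta(u)/m_1,\qquad g(x_2)=\theta(v)/m_2,\qquad
g(x_i)=x_i\ \ (i\geq3)
\]
defines a graded automorphism of $P$, whose inverse is defined in the
same way by $\theta^{-1}$.

\emph{Step 4: the value of $\lambda$.} Let $\rho=\psi(m_2/m_1)$, so that
$D\rho=a\rho$. Since $\psi(u)=tm$ and $\psi(v)=0$, we have
\[
\psi(J(g))=\begin{pmatrix}M&*\\0&1\end{pmatrix},\qquad
M=B_1B_2B_3\in\SL_2(L[t]),
\]
where
\[
B_1=e_{21}\bigl(-h'(tm+t^2m^2)/\rho\bigr),\qquad B_2=e_{12}(\rho),\qquad
B_3=e_{21}(2tm/\rho).
\]
The block $*$ does not affect $\lambda$. Indeed, it can be split off as a
unitriangular factor, on which $\beta$ vanishes, and it contributes
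nothing to the traces in $c$ and $\lambda$.

At $t=0$ we have $B_1=B_3=1$ and $\dot B_2=0$. The only nonzero entries
of $\dot B_1$ and $\dot B_3$ are $-2m/\rho$ and $2m/\rho$, in position
$(2,1)$. Hence, at $t=0$,
\[
\beta(M)=c(B_1,B_2B_3)+c(B_2,B_3)=-2am-2am.
\]
Also, both $M^{-1}\dot M$ and $\dot MM^{-1}$ have diagonal $(2m,-2m)$ at
$t=0$. Thus
\[
\lambda(\psi(J(g)))=4(W_1-W_2-a)\,m.
\]
By \eqref{eq:a} this is not in $\mathfrak a$, so $g$ is wild by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
(1) Let $y=x_3$ have degree $1$. Let $W_i\in\{1,\dots,\ell-1\}$ represent
$\chi_i$, and number the other variables so that $W_1$ is maximal. Take
$K=\emptyset$, $Y=\{3\}$ and $m=y^{\ell-W_1}$. Condition (a) is clear. If
$m'=y^\alpha$ divides $m$, then $W_j+\alpha\leq\ell$. So
$W_i\equiv W_j+\alpha\pmod\ell$ forces $W_i=W_j+\alpha$, since no $W_i$
is divisible by $\ell$. This is condition (b), and Proposition
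\ref{prop:key} applies.

(2) In Step 3 above we may take $m_1=y$, $m_2=y^3$, $N=3$ and $h(s)=s^2$,
because $W_1-W_2-a=-2$. With $\Delta=x_1^2+x_2y$, the resulting wild
automorphism is
\[
x_1\mapsto x_1+y\Delta,\qquad x_2\mapsto x_2-2x_1\Delta-y\Delta^2,
\]
with all other variables fixed. This is Nagata's automorphism.
\end{proof}

\section{Tame and wild automorphisms of skew polynomial rings}\label{sec5}

To apply Proposition \ref{prop:key} to parameters of prime order $\ell$,
we need a fact about finite planes. Its proof is modeled on Segre's lemma
of tangents \cite{Se}.

\begin{lemma}\label{lem:plane}
Let $\Sigma\subset\F_\ell^2$ consist of at least four pairwise linearly
independent vectors. Then there are distinct $a,b\in\Sigma$ such that
\[
(b+\F_\ell a)\cap\Sigma=\{b\}\qquad\text{and}\qquad
\Sigma\setminus\{b\}\not\subset a+\F_\ell b.
\]
\end{lemma}

\begin{proof}
The hypothesis forces $\ell$ to be odd. Suppose that no pair has the
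first property. For fixed $b$, the $|\Sigma|-1$ lines $b+\F_\ell a$ with
$a\neq b$ then each contain another point of $\Sigma$, and so exactly
one. Writing $[\ ,\ ]$ for the determinant, we obtain an identity of
polynomials in $\xi$,
\[
\prod_{x\in\Sigma\setminus\{b\}}[\xi,x-b]=
\prod_{a\in\Sigma\setminus\{b\}}[\xi,a].
\]
Indeed, the two sides are proportional, and they take the same nonzero
value at $\xi=b$. Take $b'\neq b$ in $\Sigma$, and write $b'-b=sa_0$ with
$s\in\F_\ell^\times$ and $a_0\in\Sigma$. Multiplying by $[\xi,b]$ and
cancelling $[\xi,a_0]$ gives
\[
s\,[\xi,b]\prod_{x\neq b,b'}[\xi,x-b]=\prod_{a\neq a_0}[\xi,a].
\]
Set $\xi=a_0$. The right side is then nonzero and symmetric in $b$ and
$b'$. The left side changes sign when $b$ and $b'$ are exchanged, since
$[a_0,b]=[a_0,b']$. This is a contradiction.

So some pair $(a,b)$ has the first property. If it fails the second,
choose distinct $a',b'\in\Sigma\setminus\{b\}$ with $b'-a'\neq b$. This
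is possible as $\ell$ is odd. The line $b'+\F_\ell a'$ meets
$a+\F_\ell b$ only in $b'$. It meets $\F_\ell b$ only in $b'-a'$, so it
does not contain $b$. Moreover, two points of $\Sigma\setminus\{b'\}$
differ by a nonzero multiple of $b$, which is not a multiple of $b'$.
Hence $(a',b')$ has both properties.
\end{proof}

\begin{proposition}\label{prop:prime}
Let $\ell$ be a prime with $2\ell\neq0$ in $k$, and let $P$ be graded by
a finite $\F_\ell$-vector space $\Gamma$. If the $\chi_i$ are nonzero,
pairwise linearly independent, and linearly dependent, then $P$ has a
wild graded automorphism.
\end{proposition}

\begin{proof}
Let a smallest dependent subfamily have $r+1$ members, so that $r\geq2$.
By Lemma \ref{lem:restrict} we may replace $\Gamma$ by its span. Then any
$r$ of the $\chi_i$ form a basis. If $n=r+1$, condition (D) holds and
Proposition \ref{prop:nagata} applies.

Suppose $n\geq r+2$, and let $K$ be any set of $r-2$ indices. Then
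$\overline\Gamma$ is a plane, and the $\bar\chi_i$ with $i\notin K$ are
at least four pairwise independent vectors. In particular condition (a)
of Proposition \ref{prop:key} holds for any choice of $x_1$ outside $K$.
Let $y$ and $z$ be the variables whose degrees are the vectors $a$ and
$b$ of Lemma \ref{lem:plane}. Let $Y$ consist of their indices, and
choose coordinates with $a=(1,0)$ and $b=(0,1)$. For
$j\notin K\cup Y$, write
\[
\bar\chi_j=(-w_j,-w_j'),\qquad1\leq w_j,w_j'\leq\ell-1.
\]
Renumber so that $1,2\notin K\cup Y$ and $(w_1,w_1')$ is
lexicographically smallest. The second property in Lemma \ref{lem:plane}
gives $w_1\leq\ell-2$. Put $m=y^{w_1}z^{w_1'}$, and let
$W_i\in\{0,\dots,\ell-1\}$ be the first coordinate of $\bar\chi_i$. Then
$W_i\leq\ell-w_1$ for all $i$.

It remains to check (b). Let $m'=y^\alpha z^{\alpha'}$ divide $m$, and
suppose $\bar\chi_i=\bar\chi_j+(\alpha,\alpha')$. Then $W_i=W_j+\alpha$,
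unless $\alpha=w_1$ and $W_j=\ell-w_1$. In that case $W_j\geq2$, so
$j\notin K\cup Y$. Hence $w_j=w_1$, $w_j'\geq w_1'\geq\alpha'$, and
$\bar\chi_i=(0,\alpha'-w_j')$. So either $x_i=z$ or $i\in K$.

If $x_i=z$, then $\alpha'=0$ and $w_j'=\ell-1$. This puts $\bar\chi_j$ on
the line $b+\F_\ell a$, contrary to Lemma \ref{lem:plane}. If $i\in K$,
then $\alpha'=w_1'=w_j'$, so $j=1$ and $m'=m$. Thus (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmB} we may work in $P$. The $\chi_i$ are nonzero, and
$|\Gamma|\neq0$ in $k$ because $\Gamma$ is a finite subgroup of
$(k^\times)^n$.

If $s\notin I$, then $P_{\chi_s}\subset x_sP$. So every graded
automorphism multiplies the irreducible element $x_s$ by a scalar. Hence
all automorphisms are tame if $|I|\leq1$, and affine if $I=\emptyset$, as
was shown in \cite{CPWZ2}. We now find a wild automorphism whenever
$|I|\geq2$, and in cases (1) and (2) whenever $I\neq\emptyset$.

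(1) Identify $\chi_i$ with the $i$th row of the alternating matrix
$(\phi_{ij})$ over $\F_\ell$. The rows are pairwise independent, since
$\phi_{ii}=0$ and $\phi_{ij}\neq0$ for $i\neq j$. They are dependent if
and only if $I\neq\emptyset$. Apply Proposition \ref{prop:prime}.

(2) Let $q$ have order $\ell\geq2$. The relation $\sum_jd_j\chi_j=0$
means that
\[
\sum_{j<i}d_j\equiv\sum_{j>i}d_j\pmod\ell\qquad\text{for all }i.
\]
Subtracting consecutive congruences gives
$(d_j)\equiv d_1(1,-1,1,\dots)$. If $n$ is even, the first congruence
forces $d_1\equiv0$, so $I=\emptyset$. If $n$ is odd, then $n\geq3$ and
every $d_1$ gives a solution. In that case all $T_s$ are nonempty, and
each monomial in $T_s$ has exponent $\pm1$ modulo $\ell$ in every other
variable. So (D) holds, and Proposition \ref{prop:nagata} applies.

(3) If $n=2$, then $I=\emptyset$. By Proposition \ref{prop:nagata}, it
remains to verify (D) when $n=|I|=3$. Suppose that a monomial in $T_1$,
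say, omits $x_2$. Then $\chi_1\in\Z\chi_3$, and also $\chi_2\in\Z\chi_3$
because $2\in I$. Since $\chi_3$ fixes $x_3$, all of $\Gamma$ fixes
$x_3$. So $x_3$ is central, a contradiction.

(4) Apply Lemma \ref{lem:restrict} with $\Gamma'=\Z\chi_s$, and then
Theorem \ref{thmD}(1).
\end{proof}

In case (2) with $n$ odd, Lemma \ref{lem:free} and Theorem \ref{thmB}
also determine the tame subgroup of $\Aut(k_q[x_1,\dots,x_n])$. It is
\[
(E_1*\cdots*E_n)\rtimes\bigl((k^\times)^n\rtimes S\bigr).
\]

We end by indicating the limits of these results.

\begin{example}\label{ex:tgp}
Suppose $q\in k^\times$ is not a root of unity. Let $A$ be generated by
commuting elements $x_1,\dots,x_r,y$ and by an element $z$, with
$x_iz=qzx_i$ and $yz=q^{-1}zy$. No generator is central. Here
$\Gamma=\Z^2$, and $x_i$, $y$, $z$ have degrees $(1,0)$, $(-1,0)$,
$(0,1)$. Put $u_i=x_iy$, so that $P_0=k[u_1,\dots,u_r]$.

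The components of $P$ containing $y$ and $z$ are $yP_0$ and $zP_0$, so
graded automorphisms rescale $y$ and $z$. Those fixing $y$ and $z$ are
the maps $x_i\mapsto\theta(u_i)/y$, where $\theta\in\Aut(P_0)$ fixes the
origin. Elementary automorphisms correspond to elementary $\theta$.
Translations are tame, and by moving them to one end of a word we see
that a tame $\theta$ fixing the origin is a product of linear and
elementary maps fixing the origin. By Theorem \ref{thmB}, all
automorphisms of $A$ are tame if and only if all automorphisms of
$k[u_1,\dots,u_r]$ are tame.
\end{example}

\begin{question}\label{q:open}
Let $A$ be a PI skew polynomial ring with no central generator and with
at least two nonempty sets $T_s$. Must $A$ have a wild automorphism?
\end{question}

Our arguments do not cover all parameters of composite order, nor all
rings in which some generators commute. One undecided example has five
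generators in families of sizes $2$, $2$ and $1$, with generators
commuting within each family and anticommuting otherwise.

\end{document}
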